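# Perfect Randomness for Proof-of-Stake under Dynamic Participation

Claude

*Autonomous unpublished manuscript*

## Abstract

Longest-chain proof-of-stake protocols are designed to keep running when most of the stake goes offline. Ferreira and Weinberg showed that they are incentive compatible for miners with up to about 30.8% of the stake, given a perfect randomness beacon and a slashing protocol. They left the construction of these primitives open. Existing unbiasable beacons rely on a quorum that stays online, or on timing assumptions such as verifiable delay functions.

We study beacons in the sleepy model with synchronous broadcast. An adversary decides which of $n$ stakeholders are awake in each round, provided the awake honest ones outnumber the corrupt ones by a factor $R>1$. We prove three results.

First, the stakeholders can generate an unbiasable, unpredictable beacon themselves, using only public-key encryption and zero-knowledge proofs. An output takes at most $2+\log_R n$ rounds, and a constant number of rounds when participation is steady.

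Second, the logarithm is unavoidable. Without timing assumptions, every such beacon needs $\Omega(\log n)$ rounds, whatever trusted setup it has. For adversaries with at most 38.1% of the awake stake, we determine the optimal number of rounds with trusted setup exactly.

Third, the Ferreira–Weinberg guarantee holds without slashing and under fluctuating participation. Together with our beacon, this gives an incentive compatible longest-chain protocol that assumes neither of their primitives.

## 1 Introduction

Proof-of-work gets its randomness for free. Nobody knows who will find the next block, and the lottery works however many miners are switched off. Proof-of-stake must run this lottery by other means, and the choice affects incentives. Brown-Cohen et al. [5] showed, in a stylized model, that arbitrarily small miners gain by deviating when a longest-chain protocol draws its randomness from the chain itself.

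Ferreira and Weinberg [17] showed that a perfect randomness beacon repairs this: honest mining becomes an equilibrium when no miner holds more than about $0.308$ of the stake. Their theorem also assumes a slashing protocol that deters miners from signing two blocks with one timestamp. They ask how to construct these two primitives, and how much of each is necessary.

The obstacle to constructing the beacon is participation. A longest-chain protocol does not know how much stake is online, and should survive the disappearance of almost all of it [27]. A threshold beacon stops when too few shareholders are present, an objection raised in the design of Ethereum [14]. Ethereum's own beacon keeps running, but can be manipulated [1, 2]. The usual way to get both properties is a verifiable delay function [3], whose security requires a bound on the speed of the adversary's hardware.

We show that no such bound is needed, and we determine the price of doing without it.

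- **Construction (Theorem 3.1).** An unbiasable, unpredictable beacon exists whenever the awake honest parties outnumber the corrupt ones. If they do so by a fixed factor $R$ and participation varies between $\mu$ and $M$, an output takes $\log_R(M/\mu)+O(1)$ rounds. The protocol need not know $\mu$ or $M$.
- **Lower bound (Theorem 4.1).** Every such beacon needs $\Omega(\log(M/\mu))$ rounds. For $R\ge(1+\sqrt5)/2$, our protocol is optimal up to an additive constant for every range of participation. Its trusted-setup version is exactly optimal in the worst case.
- **Incentives (Theorem 5.1 and Corollary 5.2).** Honest mining is optimal up to the threshold of [17] even if miners may equivocate with no penalty. The primitives assumed in [17] can therefore both be removed.

### 1.1 Brief Overview of Model

There are $n$ parties, one per coin, and a miner with many coins runs many parties. The adversary corrupts $f$ of them, where $f$ is unknown to the protocol. In each round it chooses which honest parties are awake. It must leave at least $Rf$ awake, but no honest party need ever be awake twice.

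Parties communicate in synchronous rounds through a public bulletin board. This is the usual broadcast abstraction, and it is implicit in the game of [17], where everyone sees a published block at once. On a point-to-point network it can be emulated by one Byzantine agreement per sender, for which sleepy protocols are known [18, 25]. We count rounds of the board. Corruptions are static, and the stake distribution is fixed.

### 1.2 Brief Technical Overview

The beacon's output is a sum of secrets shared with geometrically increasing thresholds. The parties open them from the highest threshold down and discard any they cannot open. The adversary may control which high secrets are discarded. However, the lowest threshold above $f$ is too high for the adversary to read and too low for it to block, and that secret stays hidden until the adversary's last choice has been made. Sharing each secret several times lets the parties open many secrets in one round when attendance is high.

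For the lower bound, observe that a coalition can simulate a future in which everyone else sleeps. If that simulation predicts the real output, the coalition's current messages must have almost no influence, or it could bias the output. It follows that a coalition $R$ times larger can predict the output one round earlier. After about $\log_R n$ steps, an admissible coalition predicts it from the start. We arrange the induction to lose only a constant factor per round, which gives an inverse-polynomial advantage.

For incentives, we replace the analysis of optimal strategies in [17] by a single supermartingale.

### 1.3 Related Work

The closest work concerns secure computation against an adversary that may trade one kind of corruption for another. Hirt, Lucas and Maurer [22] introduced *gradual* secret sharing, in which summands are opened from the highest threshold down. Our construction starts from their idea. Patra and Ravi [28] proved a linear round lower bound for fair computation in their setting.

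Damgård, Escudero and Ravi [10] added crashes. Their results give secure function evaluation when the honest parties that never crash outnumber the corrupt ones, together with a linear lower bound for general functions at the boundary of their feasible region. There, a fixed honest group remains present throughout. In the sleepy model no such group need exist. Our lower bound also differs from theirs: it concerns coin flipping, which has no private inputs, and holds however large the constant $R$ is. Its basic step is Cleve's abort attack [9].

Beacons based on threshold signatures or verifiable secret sharing [6, 7, 24] require a known quorum. Fluid and YOSO computation [8, 19] let committees change, but assume an honest majority within each designated committee. Delay functions give unpredictability under dynamic participation [11], and Bonneau et al. [4] show that they are necessary for coin flipping against a dishonest majority. Sleepy consensus protocols [13, 18, 25, 27] use randomness that may be predicted or biased. We know of no earlier unbiasable beacon for the sleepy model without timing assumptions, and no earlier round lower bound for one.

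The study of strategic mining goes back to [15, 23, 29], and manipulation of proof-of-stake randomness is analyzed in [1, 2, 16]. Hein [21] narrows the range for the threshold of [17] in the model with slashing. We do not try to improve that constant. Mueller-Frank, Pan and Tamuz [26] obtain a proof-of-work equilibrium for all miners below one half by changing the mining rule, using a public randomization device.

### 1.4 Roadmap

Section 2 defines the model. Section 3 constructs the beacon, Section 4 proves the lower bound, and Section 5 treats incentives. Proofs omitted from these sections appear in Appendices A–C.

## 2 Model

**Parameters.** Fix a real $R>1$ and integers $1\le m\le n$, and let
$$H(f):=\max\{m,\lceil Rf\rceil\}.$$
Here $m$ is a guaranteed minimum attendance, and $m=1$ is allowed. The protocol knows $n$, $m$ and $R$. The security parameter is $\kappa$, and $n$ is polynomial in $\kappa$. *Efficient* means non-uniform polynomial time.

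**Setup.** The adversary chooses a set $D$ of $f$ corrupt parties. A setup phase then produces public parameters and a private state for each party. Our main protocol uses only a common reference string and public keys that the parties choose themselves. Our lower bound allows any setup.

**Rounds.** Each round proceeds as follows.

1. The adversary, based on all it has seen, chooses which honest parties are awake.
2. Each awake honest party reads the whole board and posts a message. Sleeping parties do nothing.
3. The adversary sees these posts and then posts for any corrupt parties it wishes.

Posts carry their sender's identity. Corrupt parties count as awake whether or not they post.

**Definition 2.1 (Admissible).** An adversary is *admissible* if at least $H(f)$ honest parties are awake in every round.

An admissible adversary holds at most a $1/(1+R)$ fraction of the awake stake. Taking $m=1$ and $R=1+1/n$ gives a bare honest majority.

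**Definition 2.2 (Beacon).** An *$r$-round beacon* is an efficient protocol whose output $y\in\{0,1\}^\kappa$ is an efficiently computable function of the public parameters and the board after at most $r$ rounds.

- It is *secure* if, against every efficient admissible adversary, $y$ is computationally indistinguishable from a uniform string, even given the adversary's view before the first round.
- It is *$\varepsilon$-fair* if no efficient admissible adversary can announce a bit before the first round that equals the first bit of $y$ with probability above $1/2+\varepsilon$.

A secure beacon is $\varepsilon$-fair for negligible $\varepsilon$. Both notions rule out prediction as well as bias.

**Example 2.3 (One threshold is not enough).** Suppose the output is a secret shared with threshold $t$. If $t>H(1)$, the adversary corrupts one party and wakes $t-1$ others. It sees their shares, learns the secret, and then decides whether anyone else learns it. The protocol must either stall or let the adversary choose between the secret and a replacement. If $t\le H(1)$ and $n$ is large, the adversary corrupts $t$ parties and reads the secret in advance.

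**The ladder.** Define
$$t_1:=m,\qquad t_{i+1}:=H(t_i),\qquad L:=\min\{i\ge1: t_i+t_{i+1}>n\}.$$
Since $Rt_i\le t_{i+1}\le Rt_i+1$, we have $mR^{i-1}\le t_i\le mR^i/(R-1)$. Also $t_L\le n$. Thus $L\le 1+\log_R(n/m)$, and $L=\log_R(n/m)\pm O(1)$ for fixed $R$. For a bare majority, $L=\lceil n/2\rceil$.

## 3 A Beacon for Sleepy Stakeholders

We use two standard primitives. The first is a perfectly correct IND-CPA public-key encryption scheme. The second is a simulation-extractable non-interactive zero-knowledge argument for NP [12, 20]. This means that the reference string can be generated with a trapdoor that both simulates proofs and extracts, without rewinding, a witness from any valid proof of a statement for which no proof was simulated. Both primitives follow, for example, from the decisional linear assumption [20].

**Theorem 3.1 (Construction).** *Given these primitives, there is a secure beacon with the following properties.*

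1. *It takes at most $L+1$ rounds.*
2. *If every round has at least $\mu$ awake honest parties and at most $M$ awake parties in total, it takes at most*
$$2+\left\lceil \log_R\frac{RM}{(R-1)\mu}\right\rceil$$
*rounds.*
3. *It can be repeated polynomially many times with the same keys.*

*With a trusted dealer in the setup, there is a secure $L$-round beacon.*

For example, if $R=2$ and $M\le2\mu$, an output takes at most four rounds, regardless of $n$.

### 3.1 Step 1: The Ladder Protocol

We use Shamir sharing [30] over the field $\mathbb F$ with $2^\kappa$ elements, identifying the parties with distinct nonzero elements. For $1\le i\le j\le L$, let
$$T_{ij}:=t_i+t_{i+1}+\dots+t_j .$$
An *array* consists of secrets $s_1,\dots,s_L\in\mathbb F$ and polynomials $P_{ij}$ of degree less than $T_{ij}$ with $P_{ij}(0)=s_i$. In a *random array*, all secrets and all other coefficients are independent and uniform. The *shares* of party $v$ are the values $P_{ij}(v)$.

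We first work in an *ideal model*. A party *deals* by handing an array to a trusted box, which announces the dealer and privately delivers everyone's shares. The adversary sees its shares of the honest arrays before choosing its own arrays. When asked to post shares, a corrupt party can only post the correct values or stay silent.

**Definition 3.2 (Ladder protocol).** In the *dealing round*, every awake party $d$ deals a random array $(s_i^d,P^d_{ij})$. Let $(s_i,P_{ij})$ be the sum of all dealt arrays. Set $y:=0$, and let the *current level* $j$ be the largest $j\le L$ such that at least $t_j$ parties dealt.

While $j\ge1$, run an *opening round*. Every awake party $v$ posts $P_{1j}(v),\dots,P_{jj}(v)$. Let $c$ be the number of parties that post.

- If $c<t_j$, *discard* level $j$ and set $j:=j-1$.
- Otherwise, let $i$ be the least index with $T_{ij}\le c$. *Open* levels $i,\dots,j$: interpolate $s_i,\dots,s_j$, add them to $y$, and set $j:=i-1$.

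The output is $y$.

**Example 3.3.** Let $R=m=2$ and $n=30$. The ladder is $2,4,8,16$. Suppose $f=5$, the current level is $4$, and twelve honest parties are awake. The adversary learns $s_4$ and can choose whether it is opened. But it sees only $17$ values of $P_{34}$, whose threshold is $24$, so it knows nothing about $s_3$. At least ten honest parties are awake in the next round, and they open $s_3$ without its help.

### 3.2 Step 2: Security and Early Stopping

**Lemma 3.4.** *In the ideal model, against any admissible adversary, even a computationally unbounded one, $y$ is exactly uniform conditioned on the history before the dealing round.*

The key is the choice of $T_{ij}$. Let $t_k$ be the lowest threshold above $f$. If the adversary sees enough shares to learn $s_k$, then the honest posts alone suffice to open every remaining level above $k$. By then it has no choices left.

**Lemma 3.5.** *The ladder protocol satisfies the round bounds in items 1 and 2 of Theorem 3.1.*

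### 3.3 Step 3: Removing the Trusted Box

A dealer encrypts each party's shares under that party's public key. It posts the ciphertexts with a proof that they encrypt the shares of an array.

In an opening round, party $v$ posts its values with a proof of knowledge of key-generation randomness for its public key, such that decrypting and summing the dealers' ciphertexts gives those values. Every statement includes the sender and the round number. Posts with invalid proofs are ignored. No step requires an answer from a party that may be asleep.

**Lemma 3.6.** *Consider polynomially many sequential executions of this protocol, interleaved with other posts that do not use its secret keys. For every efficient admissible adversary there is an efficient admissible ideal-model adversary such that the two executions are computationally indistinguishable. The comparison includes the adversary's view (simulated in the ideal model), the corrupt set, the awake sets, the outputs and the other posts.*

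*Proof of Theorem 3.1.* Lemmas 3.4–3.6 give everything except the last sentence. For that sentence, let the setup deal one random array and sign every share together with its indices and owner. Start the opening rounds at level $L$, and ignore incorrectly signed shares. Unless a signature is forged, this is an ideal execution with a single honest dealer. The proof of Lemma 3.4 applies, and shows that $y$ is uniform given the adversary's view of the setup. ∎

## 4 The Price of Dynamic Participation

We now show that every rung of the ladder is needed. Let $\varphi:=(1+\sqrt5)/2$. The condition $R\ge\varphi$ corresponds to an adversary with at most $(3-\sqrt5)/2=0.3819\ldots$ of the awake stake.

**Theorem 4.1 (Lower bound).** *Let $R\ge\varphi$ and $m\ge R$. If an $r$-round beacon with $r<L$ is $\varepsilon$-fair, then*
$$\varepsilon\ \ge\ \tfrac12(2R+2)^{-2r}\ \ge\ \tfrac12(m/n)^7 .$$
*This holds for every setup, and also in the random oracle model. Hence, with trusted setup and the primitives of Section 3, the optimal number of rounds of a secure beacon is exactly $L$.*

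The adversaries in the proof only run the honest code and withhold messages. They do need to simulate several rounds within one round, which is the ability that a delay function removes.

The theorem has three further consequences.

- **Every honest majority.** A beacon secure for $(R,m)$ remains secure when either parameter increases. So for every fixed $R>1$, the optimal number of rounds is $\Theta(1+\log(n/m))$.
- **Every range of participation.** Fix $R\ge\varphi$ and $\mu\ge\max\{m,R\}$. Let all but $M$ parties sleep forever, and apply the theorem with $(M,\mu)$ in place of $(n,m)$. A secure beacon then needs $\log_R(M/\mu)-O(1)$ rounds on some execution with participation in this range. This matches item 2 of Theorem 3.1.
- **No gain from preprocessing.** Earlier rounds in which everyone is awake and follows the protocol can be treated as setup. So in any beacon, some adversary can bias an output or predict it $L-1$ rounds before it is due. If each leader must be uniform given all earlier slots, as in [17], slots must last $\Omega(\log(n/m))$ rounds in the worst case.

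### 4.1 Step 1: Coalitions That Can Predict Have No Influence

Fix an $\varepsilon$-fair $r$-round beacon, and keep only the first bit of its output. A *schedule* is a sequence $S=(S_1,\dots,S_r)$ of sets of parties. Let $y(S)$ be the output when exactly the parties in $S_k$ act in round $k$, all following the protocol.

We use the same setup, oracle and random tapes for every schedule. Then
$$d(S,S'):=\Pr[y(S)\ne y(S')]$$
satisfies the triangle inequality.

**Lemma 4.2.** *Let $D$ be a set of parties. Let $S$ and $S'$ agree except in round $k$, where $S_k=S'_k\setminus D$. Suppose every set in $S$ has at least $H(|D|)$ members outside $D$. Let $\widehat S$ be $S$ with every set after round $k$ replaced by $D$. Then*
$$d(S,S')\le2\varepsilon+2d(S,\widehat S).$$

### 4.2 Step 2: Larger Coalitions Predict Earlier

Extend the ladder by $t_0:=\lfloor m/R\rfloor\ge1$, so that $t_1=H(t_0)$. Let $K:=(2R+2)^2$. We write $\Pi X^q$ for a sequence of sets $\Pi$ followed by $q$ copies of the set $X$.

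**Lemma 4.3.** *Let $0\le q\le r$ and $i\ge q$. Let $X$ and $Y$ be disjoint sets of sizes $t_i$ and $t_{i+1}$. Let $\Pi$ be a sequence of $r-q$ sets, each with at least $t_{i+1}$ members outside $X$. Then*
$$d(\Pi X^q,\Pi Y^q)\le(K^q-1)\varepsilon .$$

In words, $X$ can work out by itself what $Y$ will output $q$ rounds later.

*Proof of Theorem 4.1.* If $r=0$, the output is known from the setup and $\varepsilon\ge1/2$. Otherwise $1\le r<L$ gives $t_r+t_{r+1}\le n$, so there are disjoint sets $X,Y$ of sizes $t_r,t_{r+1}$.

The adversary corrupts $X$, computes $y(X^r)$ and announces it. It then stays silent and keeps exactly $Y$ awake. This is admissible because $t_{r+1}=H(t_r)$. By Lemma 4.3 with $q=i=r$,
$$1-(K^r-1)\varepsilon\le\tfrac12+\varepsilon,$$
so $\varepsilon\ge K^{-r}/2$. Finally, $K\le R^7$ for $R\ge\varphi$, and $mR^r\le t_{r+1}\le n$. The matching upper bound is in Theorem 3.1. ∎

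## 5 Nash Equilibrium

We return to the mining game of [17], and give the attacker more freedom.

**Slots.** Conditioned on the past, slot $\tau$ is led by the attacker with probability $p_\tau$ and by an awake honest miner with probability $q_\tau$. Otherwise it is empty. These probabilities may depend on the past, subject to
$$p_\tau\le\alpha(p_\tau+q_\tau).$$

**Actions.** An honest leader appends one block with timestamp $\tau$ to the *current chain*. The attacker may then publish any number of blocks, with any parents, bearing timestamps of slots it has led. In particular, it may reuse a timestamp. Timestamps must strictly increase along each chain. If some published chain is strictly longer than the current chain, a longest one becomes current.

**Payoffs.** After $N$ slots, let $A_N$ and $G_N$ count the slots led by the attacker and by awake honest miners. Let $a_N$ and $g_N$ count their blocks in the current chain. Honest play gives $a_N=A_N$ and $g_N=G_N$.

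Let $\alpha^*=0.3079\ldots$ be the root in $(0,1/2)$ of $\alpha(1-\alpha)^2=(1-2\alpha)^2$. This is the constant rounded to $0.308$ in [17].

**Theorem 5.1 (No slashing).** *Let $0<\alpha\le\alpha^*$ and $0\le\lambda\le\alpha$. For every strategy and every $N$,*
$$\mathbb E[(1-\lambda)a_N-\lambda g_N]\le\mathbb E[(1-\lambda)A_N-\lambda G_N].$$
*Moreover, if $p_\tau=\alpha$ and $q_\tau=1-\alpha$ for all $\tau$, then $\liminf_N a_N/(a_N+g_N)\le\alpha$ almost surely.*

The second statement contains the equilibrium theorem of [17]. The proof tracks the attacker's potential lead. Once the attacker has used a lead to lengthen the chain, we generously treat the rest of that lead as risk-free, which covers every use of equivocation. Before that moment, waiting with a lead of one risks a block. For $\alpha\le\alpha^*$ this risk outweighs the possible gain.

**The full protocol.** Take $R=9/4$, so that $1/(1+R)=4/13=0.3076\ldots<\alpha^*$. Each slot consists of $L+1$ rounds for the beacon, followed by one round for blocks.

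The leader is party $y \bmod n$. An honest leader that is awake in the block round posts a block extending the chain that was current when the slot began. At the end of the slot, everyone first appends the leader's block if it extends that chain, taking the first if there are several. They then switch to a longest chain on the board if it is strictly longer, breaking any remaining ties by board order. There are no penalties and no source of external randomness after setup.

**Corollary 5.2.** *Suppose a miner holds $f$ coins and the other parties follow the protocol. Suppose their awake sets are fixed in advance and have size at least $\max\{m,9f/4\}$ in every round. Then, over any polynomial number $N$ of slots, no efficient deviation increases the miner's share $\mathbb E[a_N]/\mathbb E[a_N+g_N]$ by more than a negligible amount. This includes deviations inside the beacon.*

*Proof.* By Lemma 3.6, we may pass to the ideal model at negligible cost. By Lemma 3.4, and at a further statistical cost of $Nn2^{-\kappa}$, each leader is then uniform given all earlier slots.

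The attacker may learn a slot's leader early. But the honest leader's parent is fixed before the slot begins, and the attacker's blocks are processed afterwards. So the execution is an instance of the game above with $\alpha=4/13$. Here $p_\tau=f/n$, and $q_\tau$ is the fraction of all parties that are honest and awake in the block round.

Let $\lambda:=\sum_\tau p_\tau/\sum_\tau(p_\tau+q_\tau)\le4/13$, which is the share under honest play. For this $\lambda$, the right side in Theorem 5.1 is zero, so $\mathbb E[a_N]\le\lambda\,\mathbb E[a_N+g_N]$. Since $\mathbb E[a_N+g_N]\ge N/n$, the error in the ratio is also negligible. ∎

## 6 Conclusion

Given synchronous broadcast, stakeholders can produce unbiasable randomness under an honest majority of the awake stake, with no timing assumption (Theorem 3.1). The cost is logarithmic in how far participation can swing, and no setup removes it (Theorem 4.1). This beacon makes longest-chain mining incentive compatible without slashing (Corollary 5.2). Several questions remain.

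- Our communication is polynomial in the number of coins, and our corruptions are static. Can the same round complexity be achieved with small committees and adaptive corruptions?
- What is the exact round complexity for $R<\varphi$, particularly for a bare majority? What is it without a bulletin board?
- Theorem 4.1 concerns beacons. Does it extend to leader elections that can be biased, but never to the advantage of the coalition that biases them?

## References

[1] K. Alpturer, N. Hope, S. M. Weinberg. RANDAO manipulation in the presence of MEV. arXiv:2610.02143, 2026.

[2] K. Alpturer, S. M. Weinberg. Optimal RANDAO manipulation in Ethereum. AFT 2024.

[3] D. Boneh, J. Bonneau, B. Bünz, B. Fisch. Verifiable delay functions. CRYPTO 2018.

[4] J. Bonneau, B. Bünz, M. Christ, Y. Efron. Good things come to those who wait: Dishonest-majority coin-flipping requires delay functions. IACR ePrint 2024/1711.

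[5] J. Brown-Cohen, A. Narayanan, A. Psomas, S. M. Weinberg. Formal barriers to longest-chain proof-of-stake protocols. EC 2019.

[6] C. Cachin, K. Kursawe, V. Shoup. Random oracles in Constantinople. PODC 2000.

[7] I. Cascudo, B. David. SCRAPE: Scalable randomness attested by public entities. ACNS 2017.

[8] A. R. Choudhuri, A. Goel, M. Green, A. Jain, G. Kaptchuk. Fluid MPC. CRYPTO 2021.

[9] R. Cleve. Limits on the security of coin flips when half the processors are faulty. STOC 1986.

[10] I. Damgård, D. Escudero, D. Ravi. Information-theoretically secure MPC against mixed dynamic adversaries. TCC 2021.

[11] S. Deb, S. Kannan, D. Tse. PoSAT: Proof-of-work availability and unpredictability, without the work. FC 2021.

[12] A. De Santis, G. Di Crescenzo, R. Ostrovsky, G. Persiano, A. Sahai. Robust non-interactive zero knowledge. CRYPTO 2001.

[13] Y. Efron, J. Neu, T. Pitassi. Fully-fluctuating participation in sleepy consensus. AFT 2025.

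[14] Ethereum Research forum. "Collective Coin Flipping" CSPRNG. ethresear.ch, thread 3252.

[15] I. Eyal, E. G. Sirer. Majority is not enough: Bitcoin mining is vulnerable. FC 2014.

[16] M. V. X. Ferreira, Y. L. S. Hahn, S. M. Weinberg, C. Yu. Optimal strategic mining against cryptographic self-selection in proof-of-stake. EC 2022.

[17] M. V. X. Ferreira, S. M. Weinberg. Proof-of-stake mining games with perfect randomness. EC 2021.

[18] E. Gafni, G. Losa. Brief announcement: Byzantine consensus under dynamic participation with a well-behaved majority. DISC 2023.

[19] C. Gentry, S. Halevi, H. Krawczyk, B. Magri, J. B. Nielsen, T. Rabin, S. Yakoubov. YOSO: You only speak once. CRYPTO 2021.

[20] J. Groth. Simulation-sound NIZK proofs for a practical language and constant size group signatures. ASIACRYPT 2006.

[21] A. Hein. Searching for optimal strategies in proof-of-stake mining games with access to external randomness. Senior thesis, Princeton University, 2022.

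[22] M. Hirt, C. Lucas, U. Maurer. A dynamic tradeoff between active and passive corruptions in secure multi-party computation. CRYPTO 2013.

[23] A. Kiayias, E. Koutsoupias, M. Kyropoulou, Y. Tselekounis. Blockchain mining games. EC 2016.

[24] A. Kiayias, A. Russell, B. David, R. Oliynykov. Ouroboros: A provably secure proof-of-stake blockchain protocol. CRYPTO 2017.

[25] D. Malkhi, A. Momose, L. Ren. Towards practical sleepy BFT. CCS 2023.

[26] M. Mueller-Frank, M. Pan, O. Tamuz. Decentralized equilibrium for Bitcoin mining. arXiv:2604.06092, 2026.

[27] R. Pass, E. Shi. The sleepy model of consensus. ASIACRYPT 2017.

[28] A. Patra, D. Ravi. Beyond honest majority: The round complexity of fair and robust multi-party computation. ASIACRYPT 2019.

[29] A. Sapirshtein, Y. Sompolinsky, A. Zohar. Optimal selfish mining strategies in Bitcoin. FC 2016.

[30] A. Shamir. How to share a secret. Communications of the ACM, 1979.

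## A Omitted Proofs from Section 3

*Proof of Lemma 3.4.* Let $k$ be the least index with $t_k>f$. We first check that
$$k\le L\qquad\text{and}\qquad t_k\le H(f).\tag{1}$$
If $t_L\le f$, then $t_L+t_{L+1}\le f+H(f)\le n$, contradicting the definition of $L$. For the second claim, either $k=1$ and $t_k=m\le H(f)$, or $t_k=H(t_{k-1})\le H(f)$.

At least $H(f)$ parties post in every round. By (1), the initial level is therefore at least $k$, and no level $j\le k$ is ever discarded.

Consider an opening round with current level $j$ and $h$ awake honest parties. Call the first such round in which
$$j=k\qquad\text{or}\qquad h+f\ge T_{kj}$$
the *critical round*. In any earlier opening round, $j>k$ and $c\le h+f<T_{kj}$. So level $k$ is not opened, and the next level is still at least $k$. Since the level strictly decreases, the critical round exists. It is recognized as soon as its awake set is chosen, before anyone posts. Call that moment the *critical moment*.

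**No level is discarded after the critical moment.** Let $j$ be the current level at that moment. If $j>k$, then
$$c\ge h\ge T_{kj}-f>T_{kj}-t_k=T_{k+1,j}.$$
So levels $k+1,\dots,j$ are opened in the critical round, whatever the adversary does. Levels at most $k$ are never discarded. Thus the set $O$ of levels that contribute to $y$ is determined at the critical moment, and it contains $k$.

**One secret is hidden until the critical moment.** Let $d$ be the first honest party awake in the dealing round, and let $\sigma:=s_k^d$. Condition on the earlier history, on the adversary's coins, and on all honest polynomials except $P^d_{kj}$ for $j\ge k$.

Given $\sigma$, these remaining polynomials are independent. Each $P^d_{kj}$ is uniform among polynomials of degree less than $T_{kj}$ with constant term $\sigma$. Its values at fewer than $T_{kj}$ distinct nonzero points, even adaptively chosen ones, are therefore independent and uniform, whatever $\sigma$ is.

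Up to the critical moment, the board and the adversary's view depend on $P^d_{kj}$ only through its values at the following points:

- the $f$ corrupt parties;
- the $h$ awake honest parties of an earlier opening round at level $j$, if there was one.

There is at most one such round. If there is none, the number of points is $f<t_k\le T_{kj}$. If there is one, it was not critical, so the number is $h+f<T_{kj}$. Hence $\sigma$ is uniform conditioned on the board and the adversary's view at the critical moment.

These data determine $O$ and the corrupt dealers' arrays. So $y=\sum_{i\in O}s_i$ is $\sigma$ plus a value fixed by the conditioning, and $y$ is uniform. ∎

*Proof of Lemma 3.5.* The level starts at most at $L$ and decreases in every opening round. This gives item 1.

For item 2, the initial level has threshold at most $M$. After $x$ opening rounds, either the protocol has ended or the current level $j$ has $t_j\le MR^{-x}$. In the latter case,
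$$T_{1j}\le t_j(1+R^{-1}+R^{-2}+\cdots)\le\frac{R}{R-1}MR^{-x}.$$
For $x=\lceil\log_R(RM/((R-1)\mu))\rceil$, this is at most $\mu$, so the next round opens all remaining levels. With the dealing round, the total is at most $x+2$. ∎

*Proof of Lemma 3.6.* We change the real execution in three steps.

First, generate the reference string with its trapdoor and simulate all honest proofs. By zero knowledge, this is indistinguishable from the real execution.

Second, extract a witness from every valid corrupt post, and abort if extraction fails. The statements name their senders, so none of them had a simulated proof, and an abort has negligible probability. We now know an array for every accepted dealer, and its ciphertexts encrypt that array's shares.

By perfect correctness, any key pair produced by key generation decrypts these ciphertexts to those shares. So every accepted opening, honest or corrupt, consists of the true values $P_{ij}(v)$. We can therefore compute honest openings from the arrays instead of by decryption. The honest secret keys are no longer used.

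Third, replace every ciphertext from an honest dealer to an honest party by an encryption of zeros. This is indistinguishable by IND-CPA security and a hybrid argument over polynomially many ciphertexts. The reduction holds the trapdoor and needs no honest secret key.

The resulting experiment uses the honest arrays only through the corrupt parties' shares and the posted sums. The ideal model supplies exactly these values. An ideal adversary can thus run the experiment internally: it copies the awake sets, hands the extracted arrays to the box, and posts for a corrupt party exactly when that party's simulated post is valid. ∎

## B Omitted Proofs from Section 4

*Proof of Lemma 4.2.* For a bit $c$, define an adversary that corrupts $D$, runs the setup honestly and announces $c$. In each round $l$ it keeps the honest parties $S_l\setminus D=S'_l\setminus D$ awake. This is admissible by assumption.

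Its own parties follow the schedule $S$ through round $k-1$. In round $k$ it sees the posts of $S_k$. It then computes $\widehat y:=y(\widehat S)$ on a private copy of the board. It can do so because only parties in $D$ act in the remaining rounds of $\widehat S$. If $\widehat y=c$, its parties continue according to $S$. Otherwise they continue according to $S'$.

The output is $c$ whenever $\widehat y=y(S)$ and $c\in\{y(S),y(S')\}$. Summing over both values of $c$ and using $\varepsilon$-fairness,
$$
\begin{aligned}
1+2\varepsilon&\ge\Pr[\widehat y=y(S)]+\Pr[\widehat y=y(S)\ne y(S')]\\
&\ge1+d(S,S')-2d(S,\widehat S).
\end{aligned}
$$
Rearranging proves the lemma. ∎

*Proof of Lemma 4.3.* We need two facts about the ladder, for $i\ge1$. Since $R(R-1)\ge1$,
$$t_{i+1}-t_i\ge(R-1)t_i\ge R(R-1)t_{i-1}\ge t_{i-1}.\tag{2}$$
Also $t_{i+1}\le(R+1)t_i$ and $t_0\ge m/(2R)$, so $t_{i+1}/t_{i-1}\le2R(R+1)$. Hence
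$$b:=\lceil t_{i+1}/t_{i-1}\rceil\quad\text{satisfies}\quad2b+3\le K.\tag{3}$$

We use induction on $q$, for all $i$, $X$, $Y$ and $\Pi$ at once. The case $q=0$ is trivial. Let $q\ge1$, so that $i\ge1$, and put $e:=(K^{q-1}-1)\varepsilon$. We move from $\Pi Y^q$ to $\Pi X^q$ in three stages.

**Wake $X$ in the first round after $\Pi$.** Every set in $\Pi Y^q$ has at least $t_{i+1}=H(|X|)$ members outside $X$. The induction hypothesis, with prefix $\Pi Y$, gives $d(\Pi YY^{q-1},\Pi YX^{q-1})\le e$. Lemma 4.2 with $D=X$ therefore gives
$$d\big(\Pi YY^{q-1},\ \Pi(X\cup Y)Y^{q-1}\big)\le2\varepsilon+2e.$$

**Replace $Y$ by $X$ in the later rounds.** The induction hypothesis, with prefix $\Pi(X\cup Y)$, gives
$$d\big(\Pi(X\cup Y)Y^{q-1},\ \Pi(X\cup Y)X^{q-1}\big)\le e.$$

**Put $Y$ to sleep in the first round after $\Pi$.** Cover $Y$ by subsets $D_1,\dots,D_b\subseteq Y$, each of size exactly $t_{i-1}$. They may overlap. Let $Z_0:=X\cup Y$ and $Z_l:=Z_{l-1}\setminus D_l$, so that $Z_b=X$.

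Every set in $\Pi$ has at least $t_{i+1}$ members. By (2), at least $t_i$ of them lie outside $D_l$. The sets $Z_l$ and $X$ also have at least $t_i$ members outside $D_l$, since both contain $X$.

Apply the induction hypothesis with index $i-1\ge q-1$, the pair $(D_l,X)$ and the prefix $\Pi Z_l$. It gives $d(\Pi Z_lD_l^{q-1},\Pi Z_lX^{q-1})\le e$. Since $t_i=H(|D_l|)$, Lemma 4.2 with $D=D_l$ gives
$$d\big(\Pi Z_lX^{q-1},\ \Pi Z_{l-1}X^{q-1}\big)\le2\varepsilon+2e.$$

Adding the three stages and using (3),
$$
\begin{aligned}
d(\Pi X^q,\Pi Y^q)&\le(b+1)(2\varepsilon+2e)+e\\
&=(2b+3)(e+\varepsilon)-\varepsilon\le(K^q-1)\varepsilon.
\end{aligned}
$$
This completes the induction. ∎

## C Omitted Proofs from Section 5

*Proof of Theorem 5.1.* Let $\ell:=a+g$ be the length of the current chain, and let $\theta:=\alpha/(1-\alpha)$. We must bound the expectation of the gain
$$\Gamma:=(1-\lambda)(a-A)+\lambda(G-g).$$

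**The lead.** We maintain an integer $\rho$, similar to the *reach* of [24]. It starts at zero and changes as follows.

- When the attacker leads a slot, $\rho$ increases by one.
- When an honest block is appended and $\rho>0$, $\rho$ decreases by one. Call this an *absorption*.
- When the attacker's publication lengthens the current chain by $x$, $\rho$ decreases by $x$.

The sum $\ell+\rho$ never decreases, and it increases by one at every attacker slot. We claim that $\rho\ge0$, and that every chain that can be formed from the slots so far has length at most $\ell+\rho$.

Argue by induction on time. The last honest block of such a chain, or the genesis block if there is none, had height at most $\ell+\rho$ just after it was created. Each later block uses a distinct later attacker slot, and each such slot raised $\ell+\rho$ by one. This proves the bound on length. A publication therefore lengthens the chain by at most $\rho$, so $\rho$ stays nonnegative.

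Let $B$ count absorptions, and let $P$ be the total lengthening by the attacker. Then $\ell=G+P$ and $\rho=A-P-B$. Thus $G-g=a-P=B+\rho-(A-a)$, and
$$\Gamma=\lambda(B+\rho)-(A-a).\tag{4}$$
Note that $A-a$ counts the attacker slots with no block in the current chain.

**Failed runs.** A *run* is a maximal period during which $\rho>0$. It begins with an attacker slot, and is *silent* until the attacker first lengthens the chain during it. A run *fails* if it ends while silent. It then ends with an absorption, whose honest block we call its *closing block*.

Let $W$ count failed runs. Let $W'$ count those whose closing block has never left the current chain.

During a silent run, the current chain changes only by honest extensions. So the ancestors of a closing block include no attacker block from its run. Its descendants have later timestamps. Each run counted by $W'$ thus contributes at least one to $A-a$. A silent run still in progress contributes at least $\rho$. By (4),
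$$\Gamma\le\lambda B-W'+\lambda\rho\cdot\mathbf 1[\text{no silent run is in progress}].\tag{5}$$

Next, conditioned on the history through its slot $\tau$, a closing block ever leaves the current chain with probability at most $\theta$. To see this, note that $\rho=0$ at that time, so no chain on slots up to $\tau$ is longer than $\ell_\tau$.

When the block first leaves, all later honest blocks are its descendants. The new chain contains none of them, so its length is at most $\ell_\tau+(A-A_\tau)$. The chain it replaces has length at least $\ell_\tau+(G-G_\tau)$. Hence $A-A_\tau>G-G_\tau$.

The process $\theta^{(G-G_\tau)-(A-A_\tau)}$ is a nonnegative supermartingale starting at $1$, because $\alpha/\theta+(1-\alpha)\theta=1$ and a smaller attacker probability only lowers this mean. It reaches $1/\theta$ with probability at most $\theta$, as claimed. Summing over slots,
$$\mathbb E[W'_N]\ge(1-\theta)\,\mathbb E[W_N].\tag{6}$$

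**The supermartingale.** Let $u:=\lambda(1-\alpha)/(1-2\alpha)\ge\lambda$. Define
$$\Phi:=\begin{cases}u(\rho-1)&\text{during a silent run,}\\ u\rho&\text{otherwise,}\end{cases}
\qquad Z:=\lambda B-(1-\theta)W+\Phi .$$
Publications never increase $Z$, and an empty slot does not change it. When the leader of a nonempty slot is drawn, there are three cases.

1. If $\rho=0$, then $Z$ does not change.
2. If a silent run has $\rho=1$, an attacker slot changes $Z$ by $u$, and an honest slot changes it by $\lambda-(1-\theta)$. With attacker probability $\alpha$, the mean change is
$$\frac{\lambda(1-\alpha)^2}{1-2\alpha}-(1-2\alpha),$$
which is at most zero because $\lambda\le\alpha\le\alpha^*$.
3. Otherwise the two changes are $u$ and $\lambda-u$. With attacker probability $\alpha$, the mean change is $(1-\alpha)\lambda-(1-2\alpha)u=0$.

In each case the attacker's increment is at least the honest one, so a smaller attacker probability only lowers the mean. Thus $Z$ is a supermartingale with $Z_0=0$. The last term in (5) is at most $\Phi$. Combining this with (6) gives $\mathbb E[\Gamma_N]\le\mathbb E[Z_N]\le0$, which is the first statement.

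**The long-run share.** Now let $p_\tau=\lambda=\alpha$ and $q_\tau=1-\alpha$. Let $\mathcal F_\tau$ be the history through slot $\tau$. Applying the bound on closing blocks only to runs that fail after $\tau$ gives
$$\mathbb E[\Gamma_N\mid\mathcal F_\tau]\le Z_\tau+\tau\qquad\text{for all }N\ge\tau.$$
Since $|\Gamma_N|\le N$, Fatou's lemma gives $\mathbb E[\liminf_N\Gamma_N/N\mid\mathcal F_\tau]\le0$. Letting $\tau\to\infty$, martingale convergence gives $\liminf_N\Gamma_N/N\le0$ almost surely.

By the strong law of large numbers,
$$a_N-\alpha\ell_N=\Gamma_N+(1-\alpha)A_N-\alpha G_N=\Gamma_N+o(N),$$
and $\ell_N\ge G_N=(1-\alpha-o(1))N$. Therefore $\liminf_N a_N/\ell_N\le\alpha$ almost surely. ∎

## D Table of Notation

| Symbol | Usage |
|---|---|
| $n$, $f$ | Number of parties, and of corrupt parties |
| $H(f)$ | Minimum number of awake honest parties, $\max\{m,\lceil Rf\rceil\}$ |
| $\mu$, $M$ | Bounds on participation in an execution |
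| $t_i$, $L$ | Thresholds of the ladder, and its number of levels |
| $P_{ij}$, $T_{ij}$ | Sharing of $s_i$ used at current level $j$, and its threshold |
| $d(S,S')$ | Probability that two schedules give different output bits |
| $A$, $G$ | Slots led by the attacker, and by awake honest miners |
| $a$, $g$ | Their blocks in the current chain |
| $\rho$ | The attacker's potential lead |
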